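\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{construction}[theorem]{Construction}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\title{An Asymptotically Sharp Bound for List Coloring Squares of Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The power $G^d$ of a graph $G$ is obtained by joining all pairs of vertices within distance $d$. Write $\chi$ for the chromatic number and $\chi_\ell$ for the list chromatic number. Using orthogonal Latin squares, Kim and Park found graphs for which $\chi_\ell(G^2)$ has order $\chi(G^2)\log\chi(G^2)$. Noel asked in 2013 whether this order is the largest possible. We prove that it is, and that their examples even attain the best leading constant: the maximum of $\chi_\ell(G^2)$ subject to $\chi(G^2)=m$ is $(1+o(1))m\ln m$. For every $d\ge2$ the corresponding maximum for $G^d$ has order $m\log m$, which answers a question of Kosar, Petrickova, Reiniger and Yeager. The upper bounds follow from a general one: a $k$-colorable graph of large maximum degree $\Delta\ge k$ has list chromatic number at most $k\ln(\Delta/k)+O(k)+(\ln\Delta)^{O(1)}$.
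\end{abstract}

\section{Introduction}

All graphs here are finite and simple. A coloring of the vertices of a graph $H$ is {\em proper} if no edge has two ends of the same color, and the {\em chromatic number} $\chi(H)$ is the fewest colors in such a coloring. Suppose that each vertex $v$ comes with a list $L(v)$ of colors. An {\em $L$-coloring} is a proper coloring in which each vertex takes a color from its own list. The {\em list chromatic number} $\chi_\ell(H)$ is the smallest $\ell$ for which an $L$-coloring exists whenever all lists have $\ell$ colors. We write $K_{s*r}$ for the complete multipartite graph having $r$ parts of $s$ vertices each.

The {\em $d$th power} $G^d$ of $G$ arises from $G$ by joining every two vertices whose distance is at most $d$, and $G^2$ is the {\em square} of $G$. The List Square Coloring Conjecture of Kostochka and Woodall \cite{KW} asserted that $\chi_\ell$ and $\chi$ coincide on squares. Kim and Park \cite{KP} refuted it. From a complete family of mutually orthogonal Latin squares of prime order $n$ they built a graph whose square is $K_{n*(2n-1)}$. By a theorem of Alon \cite{Alon92}, the list chromatic number of this square has order $n\log n$.

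How far apart can the two parameters be? Put
\[ f_d(m)=\max\{\chi_\ell(G^d) : \chi(G^d)=m\}. \]
Greedy coloring gives $f_2(m)\le m^2$. Noel \cite{Noel} asked whether $f_2(m)=o(m^2)$, and he also posed the much stronger question of whether the examples of Kim and Park have the extremal order (see also \cite{KKP} and \cite[Section 6]{HHMR}).

\begin{question}\label{q:Noel}
{\rm\bf (Noel)} Is there a constant $c$ with $\chi_\ell(G^2)\le c\,\chi(G^2)\log\chi(G^2)$ for all graphs $G$ having an edge?
\end{question}

Kim, Kwon and Park \cite{KKP} showed that $\chi_\ell$ and $\chi$ can differ on $d$th powers for each $d\ge2$. Kosar, Petrickova, Reiniger and Yeager \cite{KPRY} adapted the Latin square construction to give examples of order $m\log m$ for each $d$. They also proved $f_d(m)<m^2$ for even $d$ and $f_d(m)<m^3$ for odd $d\ge3$, and asked the following.

\begin{question}\label{q:KPRY}
{\rm\bf (Kosar, Petrickova, Reiniger and Yeager)} For $d\ge2$, what is the order of growth of $f_d(m)$, and does it change with $d$?
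\end{question}

We know of no published subquadratic upper bound on $f_2(m)$. The difficulty is that $G^2$ may have arbitrarily many vertices. For a $k$-colorable graph $H$ one can hand each color to a random color class, as in \cite{ERT,Alon92}, and obtain $\chi_\ell(H)\le k\ln|V(H)|+1$. One would like to replace $|V(H)|$ by the maximum degree $\Delta$. The Local Lemma does not do this, because distant vertices may share colors. In fact the resulting statement is false. Disproving a conjecture of Alon and Krivelevich \cite{AK}, Yu and Yu \cite{YY} recently found bipartite graphs with $\chi_\ell=\Omega((\ln\Delta)^2/(\ln\ln\Delta)^3)$.

\medskip
In this paper we settle both questions. We prove that the obstruction just described costs only an additive term independent of $k$. Namely, for large $\Delta$ and $k\le\Delta$, every $k$-colorable graph $H$ of maximum degree at most $\Delta$ satisfies
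\[ \chi_\ell(H)\le k\ln(\Delta/k)+75k+(\ln\Delta)^{200} \]
(Theorem~\ref{thm:general}). We deduce that for large $m$,
\[ m\ln m-5m\ln\ln m\ \le\ f_2(m)\ \le\ m\ln m+76m, \]
and that $f_d(m)=\Theta(m\log m)$ for every $d\ge2$ (Theorem~\ref{thm:main}). So the graphs of Kim and Park are asymptotically the worst counterexamples to the List Square Coloring Conjecture.

\medskip
The Latin squares of \cite{KP} enter both bounds. They give the extremal graphs, and in the upper bound their orthogonality lets us share the colors among the few classes that are still present near a vertex. The main new tool is a selection theorem which takes the place of the Local Lemma. Roughly, it says that if each vertex is content with half of all random labelings of the colors, then each vertex can pick a labeling with which it is content, in such a way that nearby vertices almost agree.

\medskip
Section~\ref{sec:selection} proves the selection theorem. Section~\ref{sec:construction} constructs the coloring and then compares the result with the lower bounds.

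\section{Selection}\label{sec:selection}

We begin with Gaussian vectors and pass to labelings at the end of the section. For a finite set $C$, let $\gamma$ be the standard Gaussian measure on $\RR^C$ and let $g$ be a random vector with this distribution. The norm $|\cdot|$ and the distance $\dist$ are Euclidean. Fix an integer $N\ge8$ and a real number $0<\eta\le1$, and put
\[ A=\frac{100\ln N}{\eta}. \]
Thus $A>200$. Our first lemma gives a smooth substitute for the distance to a set. It uses the Gaussian Poincar\'e inequality and basic properties of the Ornstein--Uhlenbeck semigroup, for which see \cite{BGL}.

\begin{lemma}\label{lem:h}
Let $1\le|C|\le N$, and let $K\subseteq\RR^C$ be a Borel set with $\gamma(K)\ge1/2$. There is a twice continuously differentiable function $h:\RR^C\to[0,\infty)$ such that the following hold at every point $y$.
\begin{itemize}
\item[\rm(1)] $|\nabla h(y)|\le3$, and the Hessian $\nabla^2h(y)$ has operator norm at most $3$.
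\item[\rm(2)] $\tr\nabla^2h(y)-\langle y,\nabla h(y)\rangle\le 7-h(y)/A$.
\item[\rm(3)] $\dist(y,[-\sqrt A,\sqrt A]^C)\le3h(y)$.
\item[\rm(4)] Some $x\in K$ satisfies $|x(c)-y(c)|\le\eta/4$ for all but at most $A^6(h(y)+1)^2$ elements $c\in C$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $\sigma=2\sqrt{\ln N}$. Then $\Pr(\|g\|_\infty>\sigma)\le 2Ne^{-\sigma^2/2}\le1/4$, so $K'=K\cap[-\sigma,\sigma]^C$ has measure at least $1/4$. The function $\delta(y)=\dist(y,K')$ is $1$-Lipschitz, so $\delta(g)$ has variance at most $1$ by the Poincar\'e inequality. Since $\delta(g)=0$ with probability at least $1/4$, it follows that $\EE\,\delta(g)\le2$. For $\tau\ge0$ let
\[ s_\tau=\sqrt{1-e^{-2\tau}},\qquad \delta_\tau(y)=\EE\,\delta(e^{-\tau}y+s_\tau g), \]
and define
\[ h(y)=\int_0^A e^{\tau/A}\delta_\tau(y)\,d\tau. \]

For $\tau>0$ the function $\delta_\tau$ is smooth and $|\nabla\delta_\tau|\le e^{-\tau}$. Gaussian integration by parts gives
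\[ \nabla^2\delta_\tau(y)[a,a]=\frac{e^{-2\tau}}{s_\tau}\,\EE\big[\langle\nabla\delta(e^{-\tau}y+s_\tau g),a\rangle\langle g,a\rangle\big], \]
so $\nabla^2\delta_\tau$ has norm at most $e^{-2\tau}/s_\tau$. Both $e^{-\tau}$ and $e^{-2\tau}/s_\tau$ have integral $1$ over $(0,\infty)$. By dominated convergence, $h$ is twice continuously differentiable, its derivatives may be taken under the integral, and (1) holds.

\medskip
We have $\partial_\tau\delta_\tau=\tr\nabla^2\delta_\tau-\langle y,\nabla\delta_\tau\rangle$. Integrating by parts in $\tau$ yields
\[ \tr\nabla^2h(y)-\langle y,\nabla h(y)\rangle=e\,\delta_A(y)-\delta(y)-h(y)/A. \]
Moreover $|y|\le\delta(y)+\sigma\sqrt N$, and so
\[ \delta_A(y)\le 2+e^{-A}|y|+(1-s_A)\sqrt N\le 2+e^{-A}\big(\delta(y)+(\sigma+1)\sqrt N\big). \]
As $e^{-A}\le N^{-100}$, we get $e\,\delta_A(y)\le7+\delta(y)$. This proves (2).

\medskip
The distance to $[-\sigma,\sigma]^C$ is a convex function not exceeding $\delta$. For $0\le\tau\le1$, Jensen's inequality therefore gives
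\[ \delta_\tau(y)\ge\dist(e^{-\tau}y,[-\sigma,\sigma]^C)\ge e^{-1}\dist(y,[-3\sigma,3\sigma]^C). \]
Integrating over $[0,1]$ and using $3\sigma\le\sqrt A$, we obtain (3).

\medskip
By the definition of $h$, some $\tau\le A^{-2}$ has $\delta_\tau(y)\le A^2h(y)$. Hence there is a vector $g_0$ with $\|g_0\|_\infty\le\sigma$ for which $y'=e^{-\tau}y+s_\tau g_0$ satisfies $\delta(y')\le2A^2h(y)$. Take $x\in K'$ with $|y'-x|\le2A^2(h(y)+1)$, and write
\[ y-x=e^\tau(y'-x)+\big((e^\tau-1)x-e^\tau s_\tau g_0\big). \]
Both $e^\tau-1$ and $e^\tau s_\tau$ are at most $2/A$. So all coordinates of the second summand have absolute value at most $4\sigma/A\le\eta/8$. The first summand has norm at most $4A^2(h(y)+1)$, so at most $(32/\eta)^2A^4(h(y)+1)^2$ of its coordinates exceed $\eta/8$ in absolute value. Since $32/\eta\le A$, this proves (4).
\end{proof}

We now set up an optimization problem whose solution will provide the selection.

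\begin{construction}\label{con:opt}\rm
Let $\Gamma$ be a connected graph with at least one edge and with maximum degree at most $N$. For each vertex $w$, let $C_w$ be a set of at most $N$ elements, and let $K_w\subseteq\RR^{C_w}$ be a Borel set with $\gamma(K_w)\ge1/2$. Assume that $C_u\cap C_v\ne\emptyset$ for each edge $uv$. Let $h_w$ be the function that Lemma~\ref{lem:h} gives for $K_w$.

An {\em arc} is an ordered triple $\alpha=(u,v,c)$ with $uv\in E(\Gamma)$ and $c\in C_u\cap C_v$. Its {\em ends} are $u$ and $v$. Let $\cA(w)$ be the set of arcs having $w$ as an end, and let $\cA(w,c)$ consist of those whose third entry is $c$. Then $|\cA(w)|\le2N^2\le N^3$.

The variables are a vector $y_w\in\RR^{C_w}$ for each vertex $w$ and a real number $z_\alpha$ for each arc $\alpha$. For $\alpha=(u,v,c)$ put
\[ t_{\alpha,u}=A(y_u(c)-z_\alpha),\qquad t_{\alpha,v}=A(z_\alpha-y_v(c)). \]
Thus $z_\alpha$ decides how the difference $A(y_u(c)-y_v(c))$ is charged to the two ends. Define
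\[ \Pi_{w,c}=\ln\Big(1+N^{-3}\sum_{\alpha\in\cA(w,c)}e^{t_{\alpha,w}}\Big),\qquad \Pi_w=\sum_{c\in C_w}\Pi_{w,c},\qquad \psi_w=h_w(y_w)+\Pi_w. \]
Choose $(y,z)$ to minimize $\max_w\psi_w$, and call the minimum $M$.
\end{construction}

The minimum is attained. Indeed,
\begin{equation}\label{eq:t}
t_{\alpha,w}\le\Pi_{w,c}+3\ln N\qquad\mbox{for }\alpha\in\cA(w,c).
\end{equation}
So an upper bound on all $\psi_w$ bounds $y$ by Lemma~\ref{lem:h}(3), and then bounds each $z_\alpha$ from both sides by (\ref{eq:t}).

In the next three lemmas, all functions and their derivatives are evaluated at the chosen point. For $\alpha\in\cA(w,c)$, the derivative of $\Pi_w$ with respect to $t_{\alpha,w}$ is
\[ p_{\alpha,w}=N^{-3}e^{t_{\alpha,w}-\Pi_{w,c}}>0, \]
and we have
\begin{equation}\label{eq:p}
\sum_{\alpha\in\cA(w,c)}p_{\alpha,w}=1-e^{-\Pi_{w,c}}\le\min\{1,\Pi_{w,c}\}.
\end{equation}
Given a direction $(\dot y,\dot z)$, one dot and two dots denote the first and second derivatives along the straight line in that direction.

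\begin{lemma}\label{lem:KKT}
There are positive numbers $\mu_w$, $w\in V(\Gamma)$, with the following properties.
\begin{itemize}
\item[\rm(1)] $\sum_w\mu_w\dot\psi_w=0$ in every direction. In particular, for each arc $\alpha=(u,v,c)$, the numbers $\mu_up_{\alpha,u}$ and $\mu_vp_{\alpha,v}$ have a common value $F_\alpha$.
\item[\rm(2)] $\sum_w\mu_w\ddot\psi_w\ge0$ in every direction for which all $\dot\psi_w$ vanish.
\end{itemize}
Moreover, $\psi_w=M$ for every vertex $w$.
\end{lemma}

\begin{proof}
Suppose that $\sum_wa_w\nabla\psi_w=0$ for some real numbers $a_w$. For $\alpha=(u,v,c)$, the $z_\alpha$-coordinate of this equation says that $a_up_{\alpha,u}=a_vp_{\alpha,v}$. Every edge carries an arc and $\Gamma$ is connected. Hence the $a_w$ are all positive, all negative, or all zero.

Our point solves the problem of minimizing a further variable $M'$ subject to $\psi_w-M'\le0$ for all $w$. A linear dependence among the gradients of these constraints would have $\sum_wa_w\nabla\psi_w=0$ and $\sum_wa_w=0$, so the gradients are independent. The first and second order necessary conditions for a constrained minimum \cite[Theorems 12.1 and 12.5]{NW} thus apply. They give multipliers $\mu_w\ge0$ with sum $1$ that satisfy (1), (2) and $\mu_w(\psi_w-M)=0$. By the first paragraph all $\mu_w$ are positive, and so all $\psi_w$ equal $M$.
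\end{proof}

For functions $b,b'$ on $V(\Gamma)$, put $\langle b,b'\rangle_\mu=\sum_w\mu_wb(w)b'(w)$, with norm $\|\cdot\|_\mu$. Define
\[ (Qb)(w)=\sum_{\alpha\in\cA(w)}p_{\alpha,w}\big(b(w)-b(w_\alpha)\big), \]
where $w_\alpha$ is the end of $\alpha$ other than $w$. In sums over all arcs we always write $\alpha=(u,v,c)$. By Lemma~\ref{lem:KKT}(1),
\[ \langle b,Qb'\rangle_\mu=\sum_\alpha F_\alpha\big(b(u)-b(v)\big)\big(b'(u)-b'(v)\big), \]
so $Q$ is self-adjoint and positive semidefinite. Let
\[ \lambda=\frac1{400A^4}, \]
and let $W$ be the span of the eigenvectors of $Q$ with eigenvalue at most $\lambda$. Take an orthonormal basis $\phi_1,\ldots,\phi_r$ of $W$. Here $r\ge1$, because $W$ contains the constants. We have
\begin{equation}\label{eq:slow}
\sum_{j=1}^r\sum_\alpha F_\alpha\big(\phi_j(u)-\phi_j(v)\big)^2\le\lambda r.
\end{equation}
Finally put $\rho_w=\sum_j\phi_j(w)^2$ and $\nu_w=\mu_w\rho_w/r$. The numbers $\nu_w$ are nonnegative and have sum $1$.

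We shall average Lemma~\ref{lem:h}(2) with the weights $\nu_w$, and the next two lemmas bound the two terms on its left side. The first rests on the fact that imposing few linear constraints changes a trace only a little. Moving inside a subspace of small codimension is an idea from discrepancy theory; see \cite{BF,LM}, and \cite{PV} for a version with second derivatives.

\begin{lemma}\label{lem:second}
We have $\sum_w\nu_w\tr\nabla^2h_w\ge-14500A^4$.
\end{lemma}

\begin{proof}
Consider the Euclidean space of arrays $\zeta=(\zeta_{j,c})$, where $1\le j\le r$ and $c\in\bigcup_wC_w$. An array determines, linearly, the quantities
\begin{align*}
\dot y_w(c)&=\sum_j\zeta_{j,c}\,\phi_j(w) &&\mbox{for }c\in C_w,\\
\beta_\alpha&=\frac A2\big(\dot y_u(c)-\dot y_v(c)\big) &&\mbox{for }\alpha=(u,v,c),\\
\xi(w)&=\langle\nabla h_w,\dot y_w\rangle+\sum_{\alpha\in\cA(w)}p_{\alpha,w}\beta_\alpha &&\mbox{for }w\in V(\Gamma).
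\end{align*}
Define a quadratic form by
\begin{equation}\label{eq:B}
B(\zeta)=\sum_w\mu_w\nabla^2h_w[\dot y_w,\dot y_w]+2\sum_\alpha F_\alpha\beta_\alpha^2+\frac2\lambda\|\xi\|_\mu^2.
\end{equation}

\begin{claim}\label{claim:B}
If $\xi$ is orthogonal to $W$, then $B(\zeta)\ge0$.
\end{claim}

\begin{proof}
On the orthogonal complement of $W$, all eigenvalues of $Q$ exceed $\lambda$. So there is a function $b$ with $Qb=\xi$ and $\langle b,Qb\rangle_\mu\le\|\xi\|_\mu^2/\lambda$. Complete $\dot y$ to a direction by setting
\[ \dot z_\alpha=\frac{\dot y_u(c)+\dot y_v(c)}2+\frac{b(u)-b(v)}A\qquad\mbox{for }\alpha=(u,v,c). \]
Then $\dot t_{\alpha,w}=\beta_\alpha-(b(w)-b(w_\alpha))$ at both ends $w$ of $\alpha$. Consequently $\dot\psi_w=\xi(w)-(Qb)(w)=0$ for all $w$. Also
\[ \ddot\Pi_{w,c}=\sum_{\alpha\in\cA(w,c)}p_{\alpha,w}\dot t_{\alpha,w}^{\,2}-\Big(\sum_{\alpha\in\cA(w,c)}p_{\alpha,w}\dot t_{\alpha,w}\Big)^2, \]
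and therefore
\[ \sum_w\mu_w\ddot\Pi_w\le\sum_\alpha F_\alpha\big(\dot t_{\alpha,u}^{\,2}+\dot t_{\alpha,v}^{\,2}\big)=2\sum_\alpha F_\alpha\beta_\alpha^2+2\langle b,Qb\rangle_\mu. \]
Thus $B(\zeta)\ge\sum_w\mu_w\ddot\psi_w$, which is nonnegative by Lemma~\ref{lem:KKT}(2).
\end{proof}

By Claim~\ref{claim:B}, $B$ is nonnegative on a subspace of codimension at most $r$. Orthonormality of the $\phi_j$ gives $\sum_w\mu_w|\dot y_w|^2\le|\zeta|^2$, so Lemma~\ref{lem:h}(1) shows that $B(\zeta)\ge-3|\zeta|^2$ for every $\zeta$. Hence $B$ has at most $r$ negative eigenvalues, none of them below $-3$, and
\begin{equation}\label{eq:trace}
\tr B\ge-3r.
\end{equation}

Now compute the trace in the standard basis. For the basis vector indexed by $(j,c)$, we have $\dot y_w(c)=\phi_j(w)$ whenever $c\in C_w$, and all other entries of $\dot y$ vanish. So the first term of (\ref{eq:B}) has trace $r\sum_w\nu_w\tr\nabla^2h_w$. The second has trace at most $A^2\lambda r/2$ by (\ref{eq:slow}). For the same basis vector, $\xi(w)=0$ if $c\notin C_w$. If $c\in C_w$, then (\ref{eq:p}) and the Cauchy--Schwarz inequality give
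\[ \xi(w)^2\le2\phi_j(w)^2(\partial_ch_w)^2+\frac{A^2}2\sum_{\alpha\in\cA(w,c)}p_{\alpha,w}\big(\phi_j(w)-\phi_j(w_\alpha)\big)^2. \]
Multiply by $\mu_w$ and sum over $w$, $j$ and $c$. By Lemma~\ref{lem:h}(1) and (\ref{eq:slow}), the form $\|\xi\|_\mu^2$ has trace at most $18r+A^2\lambda r$. Comparing with (\ref{eq:trace}), we find
\[ \sum_w\nu_w\tr\nabla^2h_w\ge-3-\frac{A^2\lambda}2-\frac{36}\lambda-2A^2\ge-14500A^4. \qedhere \]
\end{proof}

\begin{lemma}\label{lem:first}
If $M\ge A^2$, then
\[ \sum_w\nu_w\big(\langle y_w,\nabla h_w\rangle+\Pi_w\big)\le1+\frac M{2A}. \]
\end{lemma}

\begin{proof}
We first bound the variables $z_\alpha$ on average.

\begin{claim}\label{claim:z}
Every vertex $w$ satisfies $\sum_{\alpha\in\cA(w)}p_{\alpha,w}z_\alpha^2\le50M^2$.
\end{claim}

\begin{proof}
Both $h_w$ and $\Pi_w$ are at most $M$. By Lemma~\ref{lem:h}(3), $|y_w(c)|\le\sqrt A+a_c$ for some numbers $a_c$ with $\sum_ca_c^2\le9M^2$. So (\ref{eq:p}) gives
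\[ \sum_{c\in C_w}\sum_{\alpha\in\cA(w,c)}p_{\alpha,w}\,y_w(c)^2\le2AM+18M^2\le19M^2. \]
If $t_{\alpha,w}\le0$, then $p_{\alpha,w}t_{\alpha,w}^2\le N^{-3}$. If $t_{\alpha,w}>0$ and $\alpha\in\cA(w,c)$, then $t_{\alpha,w}^2\le2\Pi_{w,c}^2+2A^2$ by (\ref{eq:t}). Using (\ref{eq:p}) again, we get
\[ \sum_{\alpha\in\cA(w)}p_{\alpha,w}t_{\alpha,w}^2\le1+2M^2+2A^2M\le5M^2. \]
The claim follows, since $z_\alpha^2\le2y_w(c)^2+2t_{\alpha,w}^2/A^2$ for $\alpha\in\cA(w,c)$.
\end{proof}

Take the direction $\dot y_w=\rho_wy_w$, $\dot z=0$. For $\alpha=(u,v,c)$ we have $\dot t_{\alpha,u}=\rho_u(t_{\alpha,u}+Az_\alpha)$ and $\dot t_{\alpha,v}=\rho_v(t_{\alpha,v}-Az_\alpha)$. So Lemma~\ref{lem:KKT}(1) reads
\begin{equation}\label{eq:first}
r\sum_w\nu_w\Big(\langle y_w,\nabla h_w\rangle+\sum_{\alpha\in\cA(w)}p_{\alpha,w}t_{\alpha,w}\Big)=A\sum_\alpha F_\alpha(\rho_v-\rho_u)z_\alpha.
\end{equation}
As a function of the numbers $t_{\alpha,w}$, $\Pi_w$ is convex, and its value at the origin is at most $N^{-3}|\cA(w)|\le1$. Hence
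\[ \sum_{\alpha\in\cA(w)}p_{\alpha,w}t_{\alpha,w}\ge\Pi_w-1. \]
For the right side of (\ref{eq:first}), observe that
\[ (\rho_u-\rho_v)^2\le2(\rho_u+\rho_v)\sum_j\big(\phi_j(u)-\phi_j(v)\big)^2, \]
and that Claim~\ref{claim:z} gives
\[ \sum_\alpha F_\alpha(\rho_u+\rho_v)z_\alpha^2=\sum_w\mu_w\rho_w\sum_{\alpha\in\cA(w)}p_{\alpha,w}z_\alpha^2\le50M^2r. \]
By (\ref{eq:slow}) and the Cauchy--Schwarz inequality, the right side of (\ref{eq:first}) is at most $A\sqrt{\lambda r}\sqrt{100M^2r}=rM/(2A)$. Dividing by $r$ finishes the proof.
\end{proof}

These lemmas combine to give the selection theorem. Its bound does not involve the number of vertices.

\begin{theorem}\label{thm:gauss}
Let $N\ge8$ and $0<\eta\le1$, and let $\Gamma$ be a graph of maximum degree at most $N$. For each vertex $w$, let $|C_w|\le N$ and let $K_w\subseteq\RR^{C_w}$ be a Borel set with $\gamma(K_w)\ge1/2$. Then there are points $x_w\in K_w$ and sets $Z_w\subseteq C_w$ with $|Z_w|\le(100\ln N/\eta)^{21}$ such that
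\[ |x_u(c)-x_v(c)|\le\eta\qquad\mbox{whenever }uv\in E(\Gamma)\mbox{ and }c\in(C_u\setminus Z_u)\cap(C_v\setminus Z_v). \]
\end{theorem}

\begin{proof}
Delete the edges $uv$ with $C_u\cap C_v=\emptyset$ and treat each component separately. An isolated vertex needs no argument, so we may use Construction~\ref{con:opt}. Suppose that $M\ge A^2$. All $\psi_w$ equal $M$, so Lemmas~\ref{lem:h}(2), \ref{lem:second} and \ref{lem:first} give
\begin{align*}
\frac MA\le\sum_w\nu_w\Big(\frac{h_w}A+\Pi_w\Big)
&\le7+\sum_w\nu_w\big(\langle y_w,\nabla h_w\rangle+\Pi_w-\tr\nabla^2h_w\big)\\
&\le8+\frac M{2A}+14500A^4.
\end{align*}
Thus $M\le30000A^5$. In every case, then, $M\le A^7$.

Let $x_w\in K_w$ be the point that Lemma~\ref{lem:h}(4) gives for $y_w$. Let $Z_w$ consist of all $c\in C_w$ with $\Pi_{w,c}\ge1$ or $|x_w(c)-y_w(c)|>\eta/4$. Then $|Z_w|\le M+A^6(M+1)^2\le A^{21}$. If $\alpha=(u,v,c)$ is an arc and $c\notin Z_u\cup Z_v$, then by (\ref{eq:t}),
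\[ A(y_u(c)-y_v(c))=t_{\alpha,u}+t_{\alpha,v}\le2+6\ln N\le A\eta/2. \]
The same applies to the arc $(v,u,c)$. So $|y_u(c)-y_v(c)|\le\eta/2$, and $|x_u(c)-x_v(c)|\le\eta$.
\end{proof}

For the rest of the paper, $\Delta$ is an integer larger than a suitable absolute constant, and
\[ \eps=(\ln\Delta)^{-2},\qquad R=(\ln\Delta)^{85}. \]
Let $\Omega$ be a finite set of {\em labels}, let $*\notin\Omega$ be a blank symbol, and let $\pi$ be a probability distribution on $\Omega\cup\{*\}$. A {\em labeling} of a set $C$ is a map $X:C\to\Omega\cup\{*\}$. In a {\em random labeling} the values $X(c)$ are independent with distribution $\pi$.

\begin{theorem}\label{thm:labels}
Suppose that $|\Omega|\le\Delta^3$ and $\pi(*)=\eps$, and let $\Gamma$ be a graph of maximum degree at most $\Delta^3$. For each vertex $w$, let $|C_w|\le\Delta^3$, and let $\cK_w$ be a set of labelings of $C_w$ which contains a random labeling with probability at least $1/2$. Then there are $X_w\in\cK_w$ and $Z_w\subseteq C_w$ with $|Z_w|\le R$ that have the following property. If $uv\in E(\Gamma)$, $c\in(C_u\setminus Z_u)\cap(C_v\setminus Z_v)$, and neither $X_u(c)$ nor $X_v(c)$ is blank, then $X_u(c)=X_v(c)$.
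\end{theorem}

\begin{proof}
Put $b=\lceil\log_2(2\Delta^3/\eps)\rceil$ and $\eta=\eps/(2b)$. The set of points of $\RR^b$ all of whose coordinates have absolute value at least $\eta$ has Gaussian measure at least $1-b\eta=1-\eps/2$. It has $2^b$ components of equal measure, and this measure is at most $\eps/(2\Delta^3)$. Give each $\omega\in\Omega$ its own components, as few as possible subject to their total measure being at least $\pi(\omega)$. This uses measure at most $1-\eps+\eps/2$, so there are enough components. Inside the components of $\omega$, choose a Borel set $Y_\omega$ of measure exactly $\pi(\omega)$.

Map the points of $Y_\omega$ to $\omega$ and all remaining points of $\RR^b$ to $*$. This map sends $\gamma$ to $\pi$, and two points with different labels in $\Omega$ differ by at least $2\eta$ in some coordinate. Applied to each block of $b$ coordinates, it turns a point of $\RR^{C_w\times\{1,\ldots,b\}}$ into a labeling of $C_w$. Let $K_w$ be the preimage of $\cK_w$, and use Theorem~\ref{thm:gauss} with $N=b\Delta^3$. Let $X_w$ be the image of the selected point, and let $Z_w$ be the set of all $c$ whose block contains an exceptional coordinate. Since $100\ln N/\eta=O((\ln\Delta)^4)$, we have $|Z_w|=O((\ln\Delta)^{84})$, so $|Z_w|\le R$.
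\end{proof}

\section{Construction}\label{sec:construction}

Write $[n]=\{1,\ldots,n\}$. For a prime $p$, Kim and Park \cite{KP} work with the Latin squares
\begin{equation}\label{eq:latin}
\Lambda_i(x,y)\equiv x+i(y-1)\pmod p,\qquad (x,y)\in[p]\times[p],\quad i\in[p-1],
\end{equation}
whose entries are taken in $[p]$. These are mutually orthogonal: for $i\ne j$, each ordered pair of symbols equals $(\Lambda_i(\omega),\Lambda_j(\omega))$ for exactly one cell $\omega$. We attach one square to each color class and use the cells as labels. The next lemma is the familiar isolation argument from pairwise independence (compare \cite{VV}).

\begin{lemma}\label{lem:latin}
For every positive integer $k$ and real $t\ge1$, there is a nonempty family $(S_\omega)_{\omega\in\Omega_0}$ of subsets of $[k]$, with $|\Omega_0|\le4k^2$, that has the following property. If $i\in T\subseteq[k]$ and $|T|\le t$, then a uniformly random $\omega\in\Omega_0$ satisfies
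\[ \Pr(S_\omega\cap T=\{i\})\ge\frac1{\min\{k,8t\}}. \]
\end{lemma}

\begin{proof}
If $k\le8t$, take the $k$ singletons. Otherwise choose a prime $p$ with $k<p\le2k$, let $\Omega_0=[p]\times[p]$, and use the squares (\ref{eq:latin}) to define
\[ S_\omega=\{i\in[k]:\Lambda_i(\omega)\le p/(2t)\}. \]
Each $i$ lies in $S_\omega$ with probability $\theta=\lfloor p/(2t)\rfloor/p$, and $1/(4t)\le\theta\le1/(2t)$. By orthogonality, two distinct elements both lie in $S_\omega$ with probability $\theta^2$. So the required probability is at least $\theta-t\theta^2\ge\theta/2\ge1/(8t)$.
\end{proof}

Fix a graph $H$ of maximum degree at most $\Delta$ and a proper coloring $\varphi:V(H)\to[k]$, where $k\le\Delta$. We call $\varphi(v)$ the {\em class} of $v$ and keep the word {\em color} for the members of the lists. For real $D,q\ge0$, an induced subgraph $H'$ has {\em type $(D,q)$} if each of its vertices $v$ has a set $E_v$ of at most $q$ classes such that at most $D$ neighbors of $v$ in $H'$ have their class outside $E_v$. These are the {\em ordinary} neighbors of $v$. In particular $H$ has type $(\Delta,0)$.

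We color $H$ in rounds, as in the semi-random method \cite{MR}. Each round lowers $D$ and raises $q$ slightly.

\begin{construction}\label{con:round}\rm
Let $H'$ have type $(D,q)$ with $D\ge1$, and write $N(v)$ for neighborhoods in $H'$. Suppose that each vertex of $H'$ has a list $L(v)$ of exactly $\ell\le\Delta$ colors. Given $0<D'\le D$, put
\[ \kappa=\min\{k,16(D+q)\}\,\ln\frac{4D}{D'},\qquad \ell'=\ell-\kappa-2\eps\ell-2R, \]
and assume that $\ell'>0$. Take the family of Lemma~\ref{lem:latin} for $t=2(D+q)$. Let $\Omega=\Omega_0\cup\{0\}$, where the new label $0$ marks colors saved for later rounds. Define
\[ \pi(*)=\eps,\qquad \pi(0)=1-\eps-\frac\kappa\ell,\qquad \pi(\omega)=\frac\kappa{\ell\,|\Omega_0|}\quad\mbox{for }\omega\in\Omega_0. \]
Let $C_v$ be the union of the lists of $v$ and its neighbors. In a labeling $X$ of $C_v$, a color $c$ {\em serves} a neighbor $u$ of $v$ if
\[ c\in L(u),\qquad X(c)\in\Omega_0,\qquad S_{X(c)}\cap\varphi\big(N(u)\cup N(v)\big)=\{\varphi(u)\}. \]
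Let $\cK_v$ be the set of labelings of $C_v$ in which
\begin{itemize}
\item[(a)] at most $D'$ ordinary neighbors of $v$ are served by no color, and
\item[(b)] at least $\ell'+R$ colors of $L(v)$ have label $0$.
\end{itemize}
\end{construction}

In other words, each vertex $v$ proposes colors for its neighbors. All the neighbors that one color serves lie in one class. So an exceptional color of Theorem~\ref{thm:labels} spoils only one class near $v$, and this is why the error term in our bound is not multiplied by $k$.

\begin{lemma}\label{lem:round}
In the setting of Construction~\ref{con:round}, some of the vertices of $H'$ can be properly colored from their lists so that the following hold.
\begin{itemize}
\item[\rm(1)] The list of each uncolored vertex has at least $\ell'$ colors that appear on none of its neighbors.
\item[\rm(2)] The uncolored vertices induce a graph of type $(D',q+R)$.
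\end{itemize}
\end{lemma}

\begin{proof}
Consider a random labeling of $C_v$, and let $u\in N(v)$. The set $\varphi(N(u)\cup N(v))$ contains $\varphi(u)$ and has at most $2(D+q)$ elements. By Lemma~\ref{lem:latin}, each color of $L(u)$ serves $u$ with probability at least $\ln(4D/D')/\ell$, independently of the others. So $u$ is unserved with probability at most $D'/(4D)$. By Markov's inequality, (a) fails with probability at most $1/4$.

The number of colors of $L(v)$ with label $0$ has mean $\ell-\eps\ell-\kappa$ and variance at most $\ell/4$. Its mean exceeds $\ell'+R$ by $\eps\ell+R\ge\eps\ell+1/\eps\ge\sqrt\ell$. By Chebyshev's inequality, (b) fails with probability at most $1/4$. Thus $\cK_v$ has probability at least $1/2$.

The graph $\Gamma=(H')^3$ has maximum degree at most $\Delta^3$, and $|C_v|$ and $|\Omega|$ are at most $\Delta^3$. Let $X_v$ and $Z_v$ be given by Theorem~\ref{thm:labels}. Say that $v$ {\em offers} $c$ to $u\in N(v)$ if $c\notin Z_v$ and $c$ serves $u$ in $X_v$. Every vertex that receives an offer takes one of the colors offered to it.

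Suppose that adjacent vertices $u$ and $u'$ take the same color $c$, offered by $v$ and $v'$ respectively. The vertices $v$ and $v'$ are equal or adjacent in $\Gamma$, so $X_v(c)$ and $X_{v'}(c)$ are the same label $\omega$. Then $S_\omega$ contains $\varphi(u')$, which lies in $\varphi(N(u))$ and differs from $\varphi(u)$. This is impossible, because $c$ serves $u$ in $X_v$. So the coloring is proper.

\medskip
Let $w$ be uncolored. By (b), at least $\ell'$ colors $c\in L(w)\setminus Z_w$ have $X_w(c)=0$. If a vertex $v$ offered such a color to a neighbor of $w$, then $v$ and $w$ would be equal or adjacent in $\Gamma$, and so $X_v(c)=0$. But an offered color has its label in $\Omega_0$. This proves (1).

\medskip
Let $v$ be uncolored. If $c$ serves $u$ in $X_v$, then $\varphi(u)$ is the only element of $S_{X_v(c)}\cap\varphi(N(v))$. Hence the neighbors served by colors of $Z_v$ lie in at most $R$ classes. Add these classes to $E_v$. An uncolored neighbor whose class is outside the enlarged set is ordinary and is served by no color in $X_v$. By (a) there are at most $D'$ such neighbors, which proves (2).
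\end{proof}

Once no ordinary neighbors are left, one more selection completes the coloring.

\begin{lemma}\label{lem:last}
Suppose that $H'$ has type $(0,q)$ and that all its lists have size $\ell$, where $64(q+1)R\le\ell\le\Delta$. Then $H'$ has an $L$-coloring.
\end{lemma}

\begin{proof}
Take the family of Lemma~\ref{lem:latin} for $t=q+1$. Let $\Omega=\Omega_0$ and $\pi(*)=\eps$, and spread the remaining probability evenly over $\Omega_0$. In a labeling $X$ of $C_v=L(v)$, call $c$ {\em good} if $X(c)\in\Omega_0$ and $S_{X(c)}$ contains $\varphi(v)$ but not the class of any neighbor of $v$ in $H'$. In a random labeling, the number of good colors is binomial with mean at least $\ell/(16(q+1))\ge4R$. By Chebyshev's inequality it exceeds $R$ with probability at least $1/2$. Let $\cK_v$ be this event, and apply Theorem~\ref{thm:labels} with $\Gamma=H'$.

Give each vertex $v$ a color outside $Z_v$ that is good in $X_v$. If adjacent vertices $u$ and $v$ both received $c$, then $X_u(c)=X_v(c)$, and the set $S_{X_v(c)}$ would both contain and omit $\varphi(u)$. So the coloring is proper.
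\end{proof}

Lemmas~\ref{lem:round} and~\ref{lem:last} yield our general bound.

\begin{theorem}\label{thm:general}
Let $\Delta$ be sufficiently large and let $1\le k\le\Delta$. Every $k$-colorable graph $H$ of maximum degree at most $\Delta$ satisfies
\[ \chi_\ell(H)\le k\ln(\Delta/k)+75k+(\ln\Delta)^{200}. \]
\end{theorem}

\begin{proof}
Let $\ell_0$ be the integer part of the right side, and consider lists of size $\ell_0$. If $\ell_0>\Delta$ we color greedily, so assume that $\ell_0\le\Delta$. Put $D_0=\Delta$ and $D_j=2^{1-j}k$ for $j\ge1$. Let $J$ be the first index with $D_J<1$. Then $J=\lfloor\log_2k\rfloor+2\le2\ln\Delta$.

For $j=0,\ldots,J-1$, apply Lemma~\ref{lem:round} to the graph induced by the uncolored vertices, with $(D,q,D')=(D_j,jR,D_{j+1})$. After each round, shrink each remaining list to $\lceil\ell'\rceil$ colors that appear on no neighbor. The value of $\kappa$ is at most $k\ln(4\Delta/k)$ in round $0$. In round $j\ge1$ it is at most $16(D_j+jR)\ln8\le34(D_j+JR)$. Since $\sum_{j\ge1}D_j\le2k$, over all rounds a list loses at most
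\[ k\ln(\Delta/k)+70k+34J^2R+2JR+2J\eps\ell_0 \]
colors. For large $\Delta$,
\[ 2J\eps\ell_0\le\frac{4\ell_0}{\ln\Delta}\le5k+4(\ln\Delta)^{199},\qquad 34J^2R+2JR=O((\ln\Delta)^{87}). \]
So $\ell'\ge\frac12(\ln\Delta)^{200}$ in every round, and in particular the assumption $\ell'>0$ always holds.

As $D_J<1$, the vertices that are still uncolored at the end induce a graph of type $(0,JR)$. Since $64(JR+1)R=O((\ln\Delta)^{171})$, Lemma~\ref{lem:last} colors them from their remaining lists.
\end{proof}

For the lower bounds we quote two constructions based on orthogonal Latin squares.

\begin{theorem}\label{thm:examples}
Let $n\ge3$ be a prime.
\begin{itemize}
\item[\rm(1)] {\rm(Kim and Park \cite{KP})} The graph $K_{n*(2n-1)}$ is the square of some graph.
\item[\rm(2)] {\rm(Kosar, Petrickova, Reiniger and Yeager \cite[Section 3]{KPRY})} For each integer $j\ge2$, some graph $G$ has $\chi(G^{4j})\le jn^2+1$ while $G^{4j}$ contains $K_{n*((j-1)n^2)}$.
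\end{itemize}
\end{theorem}

Alon \cite{Alon92,Alon20} proved that $\chi_\ell(K_{s*r})=(1+o(1))r\ln s$ as $r$ and $s$ tend to infinity. We need the lower bound with an error term, so we repeat his probabilistic argument.

\begin{lemma}\label{lem:alon}
If $s$ is sufficiently large and $2\le r\le s^{\sqrt{\ln s}}$, then
\[ \chi_\ell(K_{s*r})>(r-1)(\ln s-4\ln\ln s). \]
\end{lemma}

\begin{proof}
Put $a=\ln s-4\ln\ln s$ and $t=\lceil(\ln s)^2\rceil$. From a palette of $rt$ colors, choose $s$ lists of size $\lfloor(r-1)a\rfloor$ uniformly and independently. A fixed set of $t$ colors misses a given list with probability at least
\[ (1-a/t)^t\ge e^{-a-1}=\frac{(\ln s)^4}{es}. \]
So the probability that some set of $t$ colors meets all $s$ lists is at most $(rt)^t\exp(-(\ln s)^4/e)$. This is less than $1$, because $t\ln(rt)=O((\ln s)^{7/2})$. Fix lists for which no such set exists, and use them on each of the $r$ parts. In a coloring from these lists every part needs more than $t$ colors, and different parts use disjoint sets of colors. The palette is too small for this.
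\end{proof}

We can now answer Questions~\ref{q:Noel} and~\ref{q:KPRY}.

\begin{theorem}\label{thm:main}
For all sufficiently large $m$,
\[ m\ln m-5m\ln\ln m\le f_2(m)\le m\ln m+76m. \]
For each fixed $d\ge2$, as $m\to\infty$,
\[ \Big(\frac12-o(1)\Big)m\ln m\le f_d(m)\le
\begin{cases} m\ln m+76m&\mbox{if $d$ is even,}\\ 2m\ln m+76m&\mbox{if $d$ is odd.}\end{cases} \]
Moreover, there is an absolute constant $c$ such that $\chi_\ell(G^d)\le c\,\chi(G^d)\ln\chi(G^d)$ for every $d\ge2$ and every graph $G$ having an edge.
\end{theorem}

\begin{proof}
Let $\chi(G^d)=m$ and $i=\lfloor d/2\rfloor\ge1$. A ball of radius $i$ in $G$ is a clique of $G^d$, so it has at most $m$ vertices. Hence balls of radius $2i$ and $3i$ have at most $m^2$ and $m^3$ vertices, respectively. We may therefore apply Theorem~\ref{thm:general} to $G^d$ with $k=m$, taking $\Delta=m^2$ for even $d$ and $\Delta=m^3$ for odd $d$. Since $(3\ln m)^{200}\le m$ for large $m$, the upper bounds hold beyond a threshold that does not depend on $d$. Below this threshold greedy coloring gives $\chi_\ell(G^d)\le m^3$, so the constant $c$ exists.

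\medskip
By adding a component $K_m$, we see that $f_d(m)\ge\chi_\ell(G^d)$ whenever $\chi(G^d)\le m$. For large $m$, the prime number theorem with its classical error term supplies a prime $n$ with $m-m/\ln m\le2n-1\le m$. Theorem~\ref{thm:examples}(1) and Lemma~\ref{lem:alon} give
\[ f_2(m)\ge(2n-2)(\ln n-4\ln\ln n)\ge m\ln m-4m\ln\ln m-O(m), \]
which implies the first lower bound.

For general $d$, fix a multiple $j$ of $d$, and let $n$ be the largest prime with $jn^2+1\le m$. Then $jn^2=(1-o(1))m$. The graph $G^{4j}$ of Theorem~\ref{thm:examples}(2) is the $d$th power of $G^{4j/d}$. By Lemma~\ref{lem:alon},
\[ f_d(m)\ge(1-o(1))(j-1)n^2\ln n=\Big(\frac{j-1}{2j}-o(1)\Big)m\ln m. \]
As $j$ may be taken arbitrarily large, the second lower bound follows.
\end{proof}

\begin{remark}\rm
By Lemma~\ref{lem:alon} applied to $K_{\lfloor\Delta/k\rfloor*k}$, Theorem~\ref{thm:general} is asymptotically sharp whenever $(\ln\Delta)^{200}\le k\le\Delta^{1-\delta}$ for a fixed $\delta>0$. We have not tried to reduce the exponent $200$, but the graphs of Yu and Yu \cite{YY} show that it cannot be brought below $2$. For $d\ge3$, Theorem~\ref{thm:main} determines the order of $f_d(m)$ and leaves the leading constant open.
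\end{remark}

\begin{thebibliography}{99}

\bibitem{Alon92} N. Alon, Choice numbers of graphs: a probabilistic approach, {\em Combin. Probab. Comput.} 1 (1992), 107--114.

\bibitem{Alon20} N. Alon, Problems and results in Extremal Combinatorics -- IV, arXiv:2009.12692.

\bibitem{AK} N. Alon and M. Krivelevich, The choice number of random bipartite graphs, {\em Ann. Comb.} 2 (1998), 291--297.

\bibitem{BGL} D. Bakry, I. Gentil and M. Ledoux, {\em Analysis and Geometry of Markov Diffusion Operators}, Springer, 2014.

\bibitem{BF} J. Beck and T. Fiala, ``Integer-making'' theorems, {\em Discrete Appl. Math.} 3 (1981), 1--8.

\bibitem{ERT} P. Erd\H{o}s, A. L. Rubin and H. Taylor, Choosability in graphs, {\em Congr. Numer.} 26 (1980), 125--157.

\bibitem{HHMR} F. Havet, J. van den Heuvel, C. McDiarmid and B. Reed, List colouring squares of planar graphs, arXiv:0807.3233.

\bibitem{KKP} S.-J. Kim, Y. S. Kwon and B. Park, Chromatic-choosability of the power of graphs, {\em Discrete Appl. Math.} 180 (2015), 120--125; arXiv:1309.0888.

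\bibitem{KP} S.-J. Kim and B. Park, Counterexamples to the List Square Coloring Conjecture, {\em J. Graph Theory} 78 (2015), 239--247; arXiv:1305.2566.

\bibitem{KPRY} N. Kosar, S. Petrickova, B. Reiniger and E. Yeager, A note on list-coloring powers of graphs, {\em Discrete Math.} 332 (2014), 10--14; arXiv:1309.7705.

\bibitem{KW} A. V. Kostochka and D. R. Woodall, Choosability conjectures and multicircuits, {\em Discrete Math.} 240 (2001), 123--143.

\bibitem{LM} S. Lovett and R. Meka, Constructive discrepancy minimization by walking on the edges, {\em SIAM J. Comput.} 44 (2015), 1573--1582.

\bibitem{MR} M. Molloy and B. Reed, {\em Graph Colouring and the Probabilistic Method}, Springer, 2002.

\bibitem{NW} J. Nocedal and S. J. Wright, {\em Numerical Optimization}, second edition, Springer, 2006.

\bibitem{Noel} J. A. Noel, Choosability of graph powers, {\em Open Problem Garden}, 2013.

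\bibitem{PV} L. Pesenti and A. Vladu, Discrepancy minimization via regularization, {\em Proc. ACM--SIAM Symposium on Discrete Algorithms}, 2023.

\bibitem{VV} L. G. Valiant and V. V. Vazirani, NP is as easy as detecting unique solutions, {\em Theoret. Comput. Sci.} 47 (1986), 85--93.

\bibitem{YY} J. Yu and G. Yu, A counterexample to the Alon--Krivelevich conjecture and a new lower bound for choosability of bipartite graphs, arXiv:2610.42094.

\end{thebibliography}

\end{document}
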